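\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\Haar}{\mathcal{H}}
\newcommand{\Fin}{\A^{(\M)}}
\newcommand{\rank}[1]{\mathsf{rank}[#1]}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diam}{diam}

\title{Conservation Laws and Harmonic Mixing\\ of Markov Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a finite abelian group. A measure on $\A^{\Z^D}$ is \emph{harmonically mixing} (HM) if its Fourier coefficients tend to zero as the rank of the character grows. Diffusive linear cellular automata carry such measures to Haar measure, in density. Pivato and Yassawi proved that Markov random fields with full support are HM at an exponential rate, and asked what happens without full support.

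We answer this question for all supports with the uniform filling property, and so for all strongly irreducible ones. The answer depends only on the dimension $d$ of the group of additive conservation laws of the support. The field is exponentially HM if and only if this group is trivial, and it is HM if and only if $d\le D-2$. When $0\le d\le D-2$, the coefficients of rank $R$ are at most $\exp(-\lambda R^{(D-1-d)/D})$, and this exponent is optimal for every $d$ and $D$. We also give a corresponding criterion for sofic images.
\end{abstract}

\section{Introduction}

Let $\A$ be a nontrivial finite abelian group, and let $\M=\Z^D$ with $D\ge1$. The configuration space $\A^\M$ is a compact abelian group, and its Haar measure $\Haar$ is the uniform Bernoulli measure. A \textbf{linear cellular automaton} (LCA) is a continuous, shift-commuting endomorphism $\gF$ of this group. We say that $\gF$ \textbf{randomizes} a probability measure $\mu$ if $\gF^n\mu\to\Haar$ weak* along a set of times of density one.

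Randomization was first found by Miyamoto \cite{Miy} and Lind \cite{Lind}, for addition mod $2$ acting on Bernoulli measures. Ferrari, Maass, Mart\'inez and Ney \cite{FMMN} treated measures with summable decay. Pivato and Yassawi \cite{PY1} then separated the problem into a condition on the automaton, called \textbf{diffusion}, and a condition on the measure, called \textbf{harmonic mixing}. The first condition is now well understood. Hellouin de Menibus, Salo and Theyssier \cite{HST} showed that it is equivalent to the absence of solitons, and there are recent refinements by Freymond and Kapustin \cite{FK} and by Sablik and Sep\'ulveda \cite{SS}.

Less is known about the second condition. The main result of \cite{PY2} (Theorem 15) is that semistationary Markov random fields (MRFs) with full support are exponentially harmonically mixing. That paper closes by asking about MRFs without full support, and about measures on sofic shifts. The closest later work is \cite{PY3}. It proves harmonic mixing for $\A=\Z/p$ when the MRF is \emph{locally free}, meaning that no site is ever determined by its neighbours. It also shows that harmonic mixing can fail on the even shift. Local freeness is only a sufficient condition, and it already fails for the hard-core model.

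\medskip

Here we give necessary and sufficient conditions. In \S\ref{S:laws} we attach to the support $X$ its group of conservation laws. This group has a dimension $d\in\{-1,0,\dots,D\}$, where $d=-1$ means that it is trivial. Let $\delta_\mu(R)$ be the supremum of the moduli of the Fourier coefficients of $\mu$ of rank at least $R$. Our main result, Theorem~\ref{T:main} in \S\ref{S:HM}, concerns MRFs whose support has the uniform filling property. They may be nonstationary, provided that the probabilities of admissible patterns are bounded below uniformly in position. There are three cases:
\[
\begin{array}{ll}
d=-1: & \delta_\mu(R)\le e^{-\lambda R};\\[3pt]
0\le d\le D-2: & \exp\bigl(-CR^{1-1/D}\bigr)\le\delta_\mu(R)\le\exp\bigl(-\lambda R^{(D-1-d)/D}\bigr);\\[3pt]
d\ge D-1: & \mbox{no probability measure on $X$ is harmonically mixing.}
\end{array}
\]
The theorem of \cite{PY2} is the instance $X=\A^\M$ of the first case. The third case takes most of the work. In \S\ref{S:sharp} we show that the exponent $(D-1-d)/D$ is best possible for every $d$. In \S\ref{S:sofic} we treat sofic images.

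Several of our tools come from elsewhere. Conditioning on the complement of well-separated sites is the method of \cite[\S1]{PY3}. The duality between group shifts and modules over Laurent polynomial rings is classical \cite{Schmidt}, and the use of Frobenius dilation to obstruct mixing goes back to Ledrappier \cite{Led}. Our invariant $d$ is analogous to Haah's characteristic dimension of a stabilizer Hamiltonian \cite{Haah}, and the characters in \S\ref{S:proof} are built from his fractal operators $f^{q-1}$. Cocycles on the asymptotic relation of an MRF are studied in \cite{CM}.

\section{Preliminaries}

\subsection{Characters and Harmonic Mixing}

Every character of $\A^\M$ has the form $\chi(a)=\prod_m\chi_m(a_m)$, where $\chi_m\in\widehat\A$ and only finitely many $\chi_m$ are nontrivial. The sites of the nontrivial factors form the \textbf{support} of $\chi$, and their number is $\rank\chi$. For a probability measure $\mu$, write $\inn{\chi,\mu}=\int\chi\,d\mu$ and
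\[
\delta_\mu(R)=\sup\bigl\{|\inn{\chi,\mu}|\ ;\ \rank\chi\ge R\bigr\}.
\]
Then $\mu$ is \textbf{harmonically mixing} (HM) if $\delta_\mu(R)\to0$ as $R\to\infty$. It is \textbf{exponentially harmonically mixing} (EHM) if there is $\lambda>0$ with $\delta_\mu(R)\le e^{-\lambda R}$ for all $R\ge1$.

\subsection{Linear Cellular Automata and Diffusion}

For $m\in\M$, let $t^m$ be the shift $(t^ma)_n=a_{n-m}$. This makes $\A^\M$ a module over the ring $\Lambda=\Z[t_1^{\pm1},\dots,t_D^{\pm1}]$. The LCA given by elements of $\Lambda$ are called \textbf{scalar}; they commute with each other. The finitely supported configurations form a submodule $\Fin$. It is generated by the configurations $e_a$ ($a\in\A$), where $e_a$ has value $a$ at the origin and $0$ elsewhere. For a prime $p$, we identify $\Lambda_p=\Lambda/p\Lambda$ with the finitely supported elements of $\Fp^\M$.

An LCA $\gF$ is \textbf{diffusive} if, for each nontrivial character $\chi$, we have $\rank{\chi\circ\gF^n}\to\infty$ along a set of density one.

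\begin{thm}[{\cite[Theorem 12]{PY1}, \cite[\S3]{PY3}}]\label{T:PY}
An LCA $\gF$ randomizes $\mu$ if and only if, for each nontrivial $\chi$, we have $\inn{\chi\circ\gF^n,\mu}\to0$ along a set of density one. In particular, diffusive LCA randomize HM measures.
\end{thm}

\subsection{Markov Random Fields}

Distances in $\M$ are taken in the maximum norm. Let $Q_L=[-L,L]^D\cap\M$. A \textbf{cube} is a translate of some $Q_L$. For $V\subset\M$ put $V^r=V+Q_r$. We fix a range $\rho\ge1$ and write $\partial V=V^\rho\setminus V$.

Let $\B$ be a finite alphabet. A probability measure $\mu$ on $\B^\M$ is a \textbf{Markov random field} if, for each finite $V$, the conditional law of $x_V$ given $x_{\M\setminus V}$ depends only on $x_{\partial V}$. We write $[w]$ for the cylinder set of a pattern $w$. We say that $\mu$ is \textbf{uniformly supported} on a subshift $X$ if $\supp\mu=X$ and
\[
\epsilon_L:=\inf\bigl\{\mu[x_{m+Q_L}]\ ;\ x\in X,\ m\in\M\bigr\}>0\qquad\mbox{for every }L.
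\]
Every stationary measure is uniformly supported on its support. The semistationary MRFs with full support of \cite{PY2} are uniformly supported on the full shift, because their one-site conditional probabilities are bounded below.

We use two properties of a subshift $X$.
\begin{itemize}
\item[(S)] \textbf{Splicing.} If $V$ is finite and $x,y\in X$ agree on $\partial V$, then the configuration equal to $x$ on $V$ and to $y$ off $V$ lies in $X$.
\item[(F)] \textbf{Uniform filling} (cf.\ \cite{RS}). There is $r$ such that, for all $x,y\in X$ and every cube $Q$, some $z\in X$ equals $x$ on $Q$ and $y$ off $Q^r$.
\end{itemize}
The support of an MRF satisfies (S) (cf.\ \cite{CHMMP}). Indeed, on a cube $Q\supset V^\rho$, the spliced pattern has measure $\mu[y_{Q\setminus V}]\cdot\mu(x_V\mid x_{\partial V})>0$. Property (F) holds for every \textbf{strongly irreducible} subshift, for which the same filling is required with arbitrary finite sets in place of cubes. In particular it holds for every mixing subshift of finite type (SFT) when $D=1$.

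\begin{lemma}\label{L:unif}
Let $X$ satisfy \textup{(F)}, and let $\mu$ be an MRF with $\mu(X)=1$. Suppose that for each $L$ there is $\gamma_L>0$ with the following property. For all $m$ and almost all $z$, every pattern on $m+Q_L$ which completes $z_{\M\setminus(m+Q_L)}$ to an element of $X$ has conditional probability at least $\gamma_L$. Then $\mu$ is uniformly supported on $X$.
\end{lemma}

\begin{proof}
By (F), $\epsilon_L\ge\gamma_{L+r}$.
\end{proof}

Thus every Gibbs measure of a bounded finite-range interaction on an SFT with (F) is uniformly supported on it, whether or not it is stationary.

\section{Conservation Laws}\label{S:laws}

Let $X\subset\B^\M$ be a nonempty subshift and let $\varphi:\B\to\A$ be a map. We write $\bar x\in\A^\M$ for the sitewise image of $x$, and $\bar\mu$ for the image of a measure $\mu$. In the main theorem, $\B=\A$ and $\varphi$ is the identity, so the bars may be ignored. The general case is needed in \S\ref{S:sofic}.

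Two configurations are \textbf{asymptotic} if they differ at finitely many sites. Let $\Delta\subset\Fin$ be the subgroup generated by the differences $\bar x-\bar y$ of asymptotic pairs $x,y\in X$. It is a $\Lambda$-submodule. A \textbf{conservation law} is a family $\xi\in\widehat\A^{\,\M}$, possibly of infinite support, such that
\[
\prod_{m\in\M}\xi_m(\bar x_m-\bar y_m)=1\qquad\mbox{for all asymptotic }x,y\in X.
\]
The conservation laws form a closed, shift-invariant group, which is dual to $\Fin/\Delta$.

For any submodule $\Delta'\subset\Fin$, let $d(\Delta')$ be the Krull dimension of $\Lambda/\Ann(\Fin/\Delta')$, with $d(\Fin)=-1$. Since $|\A|$ annihilates $\Fin$, this is at most $D$. We put $d=d(\Delta)$. So $d=-1$ exactly when there is no nontrivial conservation law. Otherwise, by the theory of Hilbert functions, the logarithm of the number of restrictions of conservation laws to $Q_L$ has order $L^d$; we will not need this interpretation.

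\begin{example}\label{E:basic}
Let $\B=\A=\Z/2$ and let $\varphi$ be the identity. The hard-core shift, in which no two $1$'s are adjacent, is strongly irreducible. A single $1$ can be deleted, so $d=-1$.

Now let $D=2$, and suppose that the $1$'s come in well-separated dominoes. If both orientations are allowed, then $\Delta=(1+t_1,1+t_2)$. Only the total parity is conserved, and $d=0$. If only horizontal dominoes are allowed, then $\Delta=(1+t_1)$. The parity of each row is conserved, and $d=1$.
\end{example}

Some differences may be available only in special surroundings. For $z\in X$, let $\Delta_L(z)$ be the group generated by the differences $\bar x-\bar z$, where $x\in X$ equals $z$ off $Q_L$. Define
\[
\Delta^\flat=\bigcup_{L\ge0}\ \bigcap_{z\in X}\Delta_L(z),\qquad d^\flat=d(\Delta^\flat).
\]
The groups $\Delta_L(z)$ increase with $L$, and $t^m\Delta_L(z)\subset\Delta_{L+|m|}(t^mz)$. Hence $\Delta^\flat$ is a submodule of $\Delta$.

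\begin{lemma}\label{L:flat}
If $X$ satisfies \textup{(S)} and \textup{(F)}, then $\Delta^\flat=\Delta$.
\end{lemma}

\begin{proof}
Let $x,y\in X$ agree off $Q_\ell$. Put $L=\ell+\rho+r$, and let $z\in X$. By (F), some $z'\in X$ equals $x$ on $Q_{\ell+\rho}$ and $z$ off $Q_L$. By (S), we may replace $z'$ by $y$ on $Q_\ell$, obtaining $z''\in X$. Then $\bar x-\bar y=(\bar z'-\bar z)-(\bar z''-\bar z)\in\Delta_L(z)$.
\end{proof}

\begin{lemma}\label{L:alg}
Let $\Delta'\subset\Fin$ be a submodule, let $N=\Fin/\Delta'$, and let $d'=d(\Delta')$.
\begin{enumerate}
\item Let $T\subset\{1,\dots,D\}$ have $d'+1$ elements. There is $g_T\in\Ann N$, involving only the variables $t_i$ with $i\in T$, such that $\chi\circ g_T$ is nontrivial whenever the character $\chi$ is nontrivial.
\item Suppose $d'\ge D-1$. There are a prime $p$, an irreducible $f\in\Lambda_p$ and a $\Lambda$-homomorphism $\alpha:\Fin\to\Lambda_p$ such that
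\[
\alpha(\Delta')\subset f\Lambda_p\qquad\mbox{and}\qquad\alpha(\Fin)\not\subset f\Lambda_p.
\]
If $d'=D$, these two conditions can also be met with $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $d'=-1$, take $g_T=1$. Otherwise, let $p$ be a prime dividing $|\A|$. The finitely generated $\Fp$-algebra $\Lambda/(\Ann N+p\Lambda)$ has dimension at most $d'$, so any $d'+1$ of its elements are algebraically dependent. Hence some $g_p\in\Z[t_i\,;\,i\in T]$ is nonzero mod $p$ and satisfies $g_pN\subset pN$. With $k=|\A|$, both $p^k$ and $g_p^k$ annihilate the $p$-primary part of $N$. Use the Chinese Remainder Theorem to choose $g_T\equiv g_p^k\pmod{p^k}$ for all these $p$. Then $g_TN=0$.

If $\chi$ is nontrivial, some power $\chi'$ of it has prime order $p$. The characters of order dividing $p$ form a free $\Lambda_p$-module, and $g_T$ is nonzero in the domain $\Lambda_p$. So $\chi'\circ g_T$ is nontrivial, and therefore so is $\chi\circ g_T$.

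2. Choose a prime ideal $\mathfrak q\supset\Ann N$ with $\dim\Lambda/\mathfrak q=d'$. It contains a rational prime $p$, and its image in the factorial ring $\Lambda_p$ has height $D-d'\le1$. So $\mathfrak q=(p,f)$, where $f$ is irreducible if $d'=D-1$, and $f=0$ if $d'=D$. In the latter case we may also enlarge $\mathfrak q$ to $(p,t_1-1)$.

By Nakayama's Lemma, $N\otimes\mathrm{Frac}(\Lambda/\mathfrak q)\ne0$. Taking a linear functional and clearing denominators, we get a nonzero homomorphism $N\to\Lambda_p/f\Lambda_p$. Its composition with $\Fin\to N$ factors through the free $\Lambda_p$-module $(\A/p\A)^{(\M)}$, so it lifts to a map $\alpha$ into $\Lambda_p$.
\end{proof}

The map $\alpha$ has finite range, so it extends to a continuous $\Lambda$-homomorphism $\A^\M\to\Fp^\M$. We denote the extension by $\alpha$ as well.

\section{Harmonic Mixing of Markov Random Fields}\label{S:HM}

\subsection{Upper Bounds}

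This subsection does not use (F).

\begin{prop}\label{P:syndrome}
Let $\mu$ be an MRF uniformly supported on $X$, and let $g\in\Ann(\Fin/\Delta^\flat)$. There is $\lambda>0$ such that
\[
|\inn{\chi,\bar\mu}|\le\exp\bigl(-\lambda\,\rank{\chi\circ g}\bigr)\qquad\mbox{for every character }\chi.
\]
\end{prop}

\begin{proof}
Choose $L$ such that $ge_a\in\Delta_L(z)$ for all $a\in\A$ and $z\in X$. Put $k=L+\rho$. The support of $\chi\circ g$ has a subset $S$, contained in one coset of $(2k+1)\M$, with
\[
|S|\ge(2k+1)^{-D}\,\rank{\chi\circ g}.
\]
For $m\in S$ let $V_m=m+Q_L$. The sets $V_m^\rho$ are pairwise disjoint. Condition on the configuration outside $\bigcup_{m\in S}V_m$, and let $z\in X$ be any configuration with these outside values. By the Markov property, the patterns on the $V_m$ are conditionally independent, with laws $\mu(\,\cdot\mid z_{\partial V_m})$. So the conditional expectation of $\chi(\bar x)$ is a number of modulus one times a product of factors indexed by $S$.

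Fix $m\in S$. Then $\chi(t^mge_a)\ne1$ for some $a$, and $t^mge_a\in t^m\Delta_L(t^{-m}z)$. Hence some $z'\in X$ equals $z$ off $V_m$ and has $\chi(\bar z')\ne\chi(\bar z)$. The patterns $z_{V_m}$ and $z'_{V_m}$ each have conditional probability at least $\epsilon_k$. The ratio $\zeta=\chi(\bar z')/\chi(\bar z)$ is an $|\A|$th root of unity other than $1$. So the factor indexed by $m$ has modulus at most
\[
1-2\epsilon_k+\epsilon_k|1+\zeta|\ \le\ \kappa:=1-2\epsilon_k\bigl(1-\cos(\pi/|\A|)\bigr)\ <\ 1.
\]
Integrating, we get $|\inn{\chi,\bar\mu}|\le\kappa^{|S|}$.
\end{proof}

\begin{prop}\label{P:upper}
Let $\mu$ be an MRF uniformly supported on $X$, and suppose $d^\flat\le D-2$. There is $\lambda>0$, depending only on $X$, $\varphi$, $\rho$ and the numbers $\epsilon_L$, such that
\[
\delta_{\bar\mu}(R)\le\exp\bigl(-\lambda R^{(D-1-d^\flat)/D}\bigr)\qquad\mbox{for all }R\ge1.
\]
\end{prop}

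\begin{proof}
For each set $T$ of $d^\flat+1$ coordinates, take $g_T$ from Lemma~\ref{L:alg}(1), applied to $\Delta^\flat$. Let $\chi$ have support $S$. Write $\chi$ as a product of characters, each supported in one coset of $\Z^T\subset\M$. Composition with $g_T$ keeps each factor supported in its own coset, and keeps it nontrivial if it was nontrivial. So $\rank{\chi\circ g_T}$ is at least the size of the projection of $S$ onto the coordinates outside $T$.

By the Loomis--Whitney inequality \cite{LW}, a finite set $S'\subset\Z^n$ ($n\ge2$) has a projection onto a coordinate hyperplane of size at least $|S'|^{(n-1)/n}$. Applying this $d^\flat+1$ times, we find $T$ with $\rank{\chi\circ g_T}\ge|S|^{(D-1-d^\flat)/D}$. Now use Proposition~\ref{P:syndrome} for the finitely many $g_T$.
\end{proof}

Suppose that $X=\A^\M$, or that $\A=\Z/p$ and $\mu$ is stationary and locally free. Then every $\Delta_0(z)$ contains all the $e_a$, so $d^\flat=-1$. Thus Proposition~\ref{P:upper} contains the harmonic mixing theorems of both \cite{PY2} and \cite[\S1]{PY3}.

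\subsection{Lower Bounds}

For a probability measure $\nu$ on $X$, a finite set $W\subset\M$ and a character $\chi$, put
\[
\|\chi\|_{\nu,W}=\sum_{w\in\B^W}\Bigl|\int_{[w]}\chi(\bar x)\,d\nu(x)\Bigr|.
\]
This equals $1$ if $x_W$ determines $\chi(\bar x)$ on $X$.

\begin{lemma}\label{L:fourier}
If $\B=\A$ and $\varphi$ is the identity, then
\[
\delta_\nu\bigl(\rank\chi-|W|\bigr)\ge|\A|^{-|W|}\,\|\chi\|_{\nu,W}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion on $\A^W$, each integral $\int_{[w]}\chi\,d\nu$ is the average of $\overline{\psi(w)}\,\inn{\chi\psi,\nu}$ over the characters $\psi$ supported in $W$. Each $\chi\psi$ has rank at least $\rank\chi-|W|$. Sum over $w$.
\end{proof}

\begin{prop}\label{P:box}
Suppose $X$ satisfies \textup{(S)} and $d\ge0$. For each $L$ there is a character $\chi$ of rank at least $|Q_L|/2$ such that $\|\chi\|_{\nu,\partial Q_L}=1$ for every probability measure $\nu$ on $X$.
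\end{prop}

\begin{proof}
The group of conservation laws is nontrivial and shift-invariant, so it has a nontrivial projection onto each site. Thus a Haar-random conservation law is nontrivial at any given site with probability at least $1/2$. Hence some conservation law $\xi$ is nontrivial on at least half of $Q_L$. Let $\chi=\prod_{m\in Q_L}\xi_m$.

Suppose $x,y\in X$ agree on $\partial Q_L$. Let $z\in X$ equal $x$ on $Q_L$ and $y$ elsewhere. Then $\chi(\bar x)/\chi(\bar y)=\prod_m\xi_m(\bar z_m-\bar y_m)=1$.
\end{proof}

When $d\ge D-1$, the set $\partial Q_L$ can be replaced by a set of bounded size.

\begin{prop}\label{P:windows}
Suppose $X$ satisfies \textup{(S)} and \textup{(F)}, and $d\ge D-1$. There are $K_0<\infty$ and $\eta>0$ with the following property. For each $R$ there is a set $W$ with $|W|\le K_0$ such that, for every probability measure $\nu$ on $X$, some character $\chi$ has $\rank\chi\ge R$ and $\|\chi\|_{\nu,W}\ge\eta$.
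\end{prop}

The proof is in \S\ref{S:flux} and \S\ref{S:proof}.

\subsection{The Main Result}

In this subsection, $\B=\A$ and $\varphi$ is the identity.

\begin{thm}\label{T:main}
Let $\A$ be a nontrivial finite abelian group, and let $X\subset\A^{\Z^D}$ be a subshift with the uniform filling property. Let $d$ be the dimension of its group of conservation laws. Let $\mu$ be an MRF uniformly supported on $X$; for instance, any stationary MRF with support $X$.
\begin{enumerate}
\item If $d=-1$, then $\mu$ is EHM.
\item If $0\le d\le D-2$, there are $\lambda,C>0$ such that, for all $R\ge1$,
\[
\exp\bigl(-CR^{1-1/D}\bigr)\ \le\ \delta_\mu(R)\ \le\ \exp\bigl(-\lambda R^{(D-1-d)/D}\bigr).
\]
\item If $d\ge D-1$, then no probability measure on $X$ is HM.
\end{enumerate}
Consequently, $\mu$ is EHM if and only if $X$ has no nontrivial conservation law, and $\mu$ is HM if and only if $d\le D-2$.
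\end{thm}

\begin{proof}
By Lemma~\ref{L:flat}, $d^\flat=d$. So Proposition~\ref{P:upper} gives Part 1 and the upper bound in Part 2. If $d\ge0$, then Proposition~\ref{P:box} and Lemma~\ref{L:fourier} give
\[
\delta_\mu\bigl(|Q_L|/2-|\partial Q_L|\bigr)\ge|\A|^{-|\partial Q_L|}.
\]
Taking $L$ of order $R^{1/D}$ gives the lower bound in Part 2. If $d\ge D-1$, then Proposition~\ref{P:windows} and Lemma~\ref{L:fourier} give $\delta_\nu(R)\ge\eta|\A|^{-K_0}$ for all $R$ and every probability measure $\nu$ on $X$.
\end{proof}

The two bounds in Part 2 have the same exponent when $d=0$. So for $D\le2$ the theorem determines the order of $\log\delta_\mu(R)$ in every case. The three shifts of Example~\ref{E:basic} illustrate the three parts.

\begin{example}\label{E:periodic}
Hypothesis (F) cannot be dropped. Let $D=1$ and $\A=\Z/3$. Choose a parity class of $\Z$ uniformly at random, put $0$ on it, and put independent uniform elements of $\{1,2\}$ on the other class. This is a stationary ergodic Markov chain with $d=-1$. For characters supported on the even sites, the Fourier coefficients tend to $1/2$ as the rank grows.
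\end{example}

For scalar LCA, the threshold for randomization lies one dimension higher than the threshold for harmonic mixing.

\begin{cor}
Let $\mu$ be as in Theorem~\ref{T:main}. If $d\le D-2$, then every diffusive LCA randomizes $\mu$. A diffusive scalar LCA randomizes $\mu$ if and only if $d\le D-1$.
\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{T:PY} and~\ref{T:main}. Let $\gF$ be scalar and diffusive. If $d\le D-1$, take $g=g_T$ from Lemma~\ref{L:alg}(1). For nontrivial $\chi$, the character $\chi\circ g$ is nontrivial, and Proposition~\ref{P:syndrome} gives
\[
|\inn{\chi\circ\gF^n,\mu}|\le\exp\bigl(-\lambda\,\rank{\chi\circ g\circ\gF^n}\bigr).
\]
So Theorem~\ref{T:PY} applies.

If $d=D$, take $\alpha\ne0$ with $\alpha(\Delta)=0$. Then $\alpha$ is constant on each asymptotic class of $X$. These classes are dense by (F), so $\alpha$ is constant on $X$. The character $\chi(a)=\exp(2\pi i\,\alpha(a)_0/p)$ is nontrivial. Since $\alpha$ commutes with $\gF$, every $\chi\circ\gF^n$ is constant on $X$. So $\mu$ is not randomized.
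\end{proof}

\subsection{Flux}\label{S:flux}

If $D=1$, then $|\partial Q_L|=2\rho$, and Proposition~\ref{P:windows} follows from Proposition~\ref{P:box}. So in this subsection and the next we assume that $D\ge2$, that $d\ge D-1$, and that $X$ satisfies (S) and (F).

\paragraph{Idea:} We will construct many characters of large rank whose variation on $X$ is given by a `flux' through a few windows of fixed size $L$. The pattern in a window need not determine this flux, since a change along a large surface around the window may alter it. We show that this ambiguity amounts to only $O(L^{D-2})$ bits, whereas our characters read about $L^{D-1}$ bits.

\paragraph{Notation:} Take $p$, an irreducible $f$, and $\alpha$ from Lemma~\ref{L:alg}(2), applied to $\Delta$. Since $f$ is not a unit, it has at least two terms. After permuting coordinates and multiplying $f$ by a monomial, we can write
\[
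f=f_0+f_1t_1+\dots+f_kt_1^k,\qquad k\ge1,\quad f_0f_k\ne0,
\]
where the $f_i$ lie in $\Lambda_p'=\Fp[t_2^{\pm1},\dots,t_D^{\pm1}]$. Choose $b\ge\max(\rho,r)$ such that $f$ and all the $\alpha(e_a)$ are supported in $Q_b$. The \textbf{flux} is the $\Lambda$-homomorphism
\[
J:\Delta\longrightarrow\Lambda_p,\qquad J(u)=f_k^{3b}\,\alpha(u)/f.
\]

\begin{lemma}\label{L:local}
There is $s\ge2b$ with the following property. Let $u,\hat u\in\Delta$, and let $m\in\M$ have $m_1=0$. Suppose that
\[
\hat u=u\mbox{ on }\{n\,;\,n_1\le b\},\qquad \hat u=0\mbox{ on }\{n\,;\,n_1>2b\},\qquad \hat u=0\mbox{ on }m+Q_s.
\]
Then $J(u)_m=0$.
\end{lemma}

\begin{proof}
The polynomial $\alpha(u-\hat u)$ involves only positive powers of $t_1$. Since $f_0\ne0$, so does its quotient by $f$. Hence $J(u)_m=J(\hat u)_m$.

Write $\alpha(\hat u)=\sum_ih_it_1^i$ and $\alpha(\hat u)/f=\sum_ih_i't_1^i$, with $h_i,h_i'\in\Lambda_p'$. Then $h_i=0$ for $i>3b$, and hence $h_i'=0$ for $i\ge3b$. Also,
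\[
f_kh_i'=h_{i+k}-\sum_{j=1}^kf_{k-j}h'_{i+j}.
\]
By descending induction, for $0\le i\le3b$ the polynomial $f_k^{3b-i}h_i'$ is a linear combination of $h_1,\dots,h_{3b}$, with coefficients in $\Lambda_p'$ that depend only on $f$ and $b$. The case $i=0$ shows that $J(\hat u)_m$ is a linear function of the values of $\hat u$ within a fixed distance $s$ of $m$. We may enlarge $s$ so that $s\ge 2b$.
\end{proof}

For $L\ge1$, let $G_L=\{0\}\times[-L,L]^{D-1}\subset\M$ and $W_L=Q_{L+s+b}$.

\begin{lemma}\label{L:few}
There is a constant $C_1$ such that the following holds for all $L\ge1$. Let $x^1,\dots,x^K\in X$ be mutually asymptotic and agree on $W_L$. Suppose that $J(\bar x^i-\bar x^j)$ is not identically zero on $G_L$ whenever $i\ne j$. Then $K\le\exp(C_1L^{D-2})$.
\end{lemma}

\begin{proof}
We place many independent copies of the family along a hyperplane, cut them off by a thin wall, and show that a small part of the wall remembers which copies were chosen.

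\emph{Packing.} Choose $\ell\ge L+s+b$ such that the $x^i$ agree off $Q_\ell$ and every $J(\bar x^i-\bar x^j)$ is supported in $Q_\ell$. Let $P=2\ell+4b+1$. For a large integer $H$, let
\[
\Gamma=\{0\}\times\bigl(P\cdot\{-H,\dots,H\}\bigr)^{D-1}.
\]
The cubes $m+Q_{\ell+2b}$, for $m\in\Gamma$, are disjoint. Applying (F) once for each of them, we get $z\in X$ equal to $t^mx^1$ on $m+Q_{\ell+b}$ for every $m\in\Gamma$.

For $\omega\in\{1,\dots,K\}^\Gamma$, let $z^\omega$ equal $t^mx^{\omega(m)}$ on each $m+Q_\ell$, and $z$ elsewhere. Then $z^\omega\in X$ by (S). Moreover,
\[
J(\bar z^\omega-\bar z^{\omega'})=\sum_{m\in\Gamma}t^mJ\bigl(\bar x^{\omega(m)}-\bar x^{\omega'(m)}\bigr),
\]
and the summands are supported in the disjoint cubes $m+Q_\ell$. Therefore
\begin{equation}\label{E:distinct}
J(\bar z^\omega-\bar z^{\omega'})=0\mbox{ on }\Gamma+G_L\quad\Longrightarrow\quad\omega=\omega'.
\end{equation}

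\emph{The wall.} Apply (F) to cubes which exhaust the half-space $\{n_1\le b\}$, and use compactness. For each $\omega$ we get $y^\omega\in X$ equal to $z^\omega$ on $\{n_1\le b\}$ and to $z$ on $\{n_1>2b\}$. Let $\Sigma=\{n\,;\,b<n_1\le2b\}$ be the wall between these half-spaces. Define the boxes
\begin{align*}
V_*&=[-\ell,\ell]\times[-HP-\ell,HP+\ell]^{D-1},\\
V_m&=m+\bigl((b,2b]\times[-L-s,L+s]^{D-1}\bigr)\qquad(m\in\Gamma).
\end{align*}
Then $V_m\subset\Sigma$, and $V_m^\rho\subset m+W_L\subset m+Q_\ell\subset V_*$. The pattern of $z^\omega$ does not depend on $\omega$ outside $V_*$, nor on any $m+W_L$. Hence
\begin{equation}\label{E:fixed}
\mbox{the pattern of $y^\omega$ on $\bigl(\partial V_*\cup(\Gamma+W_L)\bigr)\setminus\Sigma$ does not depend on $\omega$.}
\end{equation}
Let $E=\Sigma\cap\bigl(\partial V_*\cup\bigcup_{m\in\Gamma}\partial V_m\bigr)$. Each of our boxes spans the whole thickness of the wall. So its boundary meets $\Sigma$ in the product of $(b,2b]$ with the boundary of a $(D-1)$-dimensional box. Thus, as $H\to\infty$,
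\begin{equation}\label{E:size}
|E|\le C_2L^{D-2}|\Gamma|+O(H^{D-2}),
\end{equation}
where $C_2$ depends only on $b$, $s$ and $D$.

\emph{Splicing.} We claim that the pattern of $y^\omega$ on $E$ determines $\omega$. Suppose $y^\omega=y^{\omega'}$ on $E$. By \eqref{E:fixed}, these configurations agree on $\partial V_*$ and on every $\partial V_m$. Apply (S) first to $V_*$, and then to each $V_m$. This shows that the configuration $y$ which equals $y^\omega$ on $V_*\setminus\bigcup_mV_m$, and $y^{\omega'}$ elsewhere, lies in $X$. It is asymptotic to $y^{\omega'}$, so
\[
u=\bar z^\omega-\bar z^{\omega'}\qquad\mbox{and}\qquad\hat u=\bar y-\bar y^{\omega'}
\]
both lie in $\Delta$. By construction, $\hat u=u$ on $\{n_1\le b\}$ and $\hat u=0$ on $\{n_1>2b\}$.

For $m\in\Gamma$, the difference $\hat u$ also vanishes on $m+G_L+Q_s$. Outside $\Sigma$ this follows from \eqref{E:fixed}, and the part of this set inside $\Sigma$ lies in $V_m$. By Lemma~\ref{L:local}, $J(u)=0$ on $\Gamma+G_L$. So $\omega=\omega'$ by \eqref{E:distinct}, which proves the claim.

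It follows that $K^{|\Gamma|}\le|\B|^{|E|}$. Since $|\Gamma|=(2H+1)^{D-1}$, letting $H\to\infty$ in \eqref{E:size} gives $K\le|\B|^{C_2L^{D-2}}$.
\end{proof}

\subsection{Characters of Large Rank}\label{S:proof}

Write $f=\sum_{n\in U}c_nt^n$, where $U\subset Q_b$ is the support of $f$. If $q$ is a power of $p$, then
\begin{equation}\label{E:frob}
f^q=\sum_{n\in U}c_nt^{qn}.
\end{equation}

\begin{lemma}\label{L:weight}
Let $h\in\Lambda_p\setminus f\Lambda_p$, and let $q$ be a power of $p$. Then $f^{q-1}h$ has at least $(q-\diam\supp h)/2b$ nonzero coefficients.
\end{lemma}

\begin{proof}
Let $w$ be the number of nonzero coefficients, and suppose $q-\diam\supp h>2bw$. Join two points of the support of $f^{q-1}h$ if their distance is at most $2b$. Write $f^{q-1}h=\sum_ih_i$, with one summand for each connected component. The polynomials $fh_i$ have disjoint supports, each of diameter at most $2bw$. By \eqref{E:frob}, their sum is $\sum_{n\in U}c_nt^{qn}h$. The sets $qn+\supp h$ are more than $2bw$ apart, so each $fh_i$ is supported in just one of them. Hence each $c_nt^{qn}h$ is a sum of some of the $fh_i$. Then $f$ divides $h$, a contradiction.
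\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:windows}]
Let $\mathcal V\subset\Lambda_p'$ be the space of polynomials supported in $G_L$. Fix $L$ so large that
\[
|\mathcal V|=p^{(2L+1)^{D-1}}\ \ge\ 2\exp\bigl(C_1|U|L^{D-2}\bigr).
\]
Let $q$ be a power of $p$. For $v\in\mathcal V$ and $a\in\A^\M$, define
\[
\Phi_v(a)=\bigl(v\,f_k^{3b}f^{q-1}\alpha(a)\bigr)_0\in\Fp,\qquad\chi_v(a)=\exp\bigl(2\pi i\,\Phi_v(a)/p\bigr).
\]
Let $W=\bigcup_{n\in U}(-qn+W_L)$. Then $|W|\le K_0:=|U|\,|W_L|$, whatever $q$ is.

\emph{The ranks are large.} Choose $a\in\A$ with $\alpha(e_a)\notin f\Lambda_p$, and let $v\ne0$. Every nonzero multiple of $f$ involves at least two powers of $t_1$, so $f$ divides neither $v$ nor $f_k$. Since $f$ is prime, it does not divide $h=vf_k^{3b}\alpha(e_a)$. Now $\Phi_v(t^me_a)=(f^{q-1}h)_{-m}$, so $\rank{\chi_v}$ is at least the number of nonzero coefficients of $f^{q-1}h$. By Lemma~\ref{L:weight}, we can choose $q$ so that $\rank{\chi_v}\ge R$ for all nonzero $v\in\mathcal V$.

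\emph{The characters take few joint values.} For $x\in X$, let $\Phi(x)$ be the linear functional $v\mapsto\Phi_v(\bar x)$ on $\mathcal V$. We claim that, for each $w\in\B^W$, the map $\Phi$ takes at most $|\mathcal V|/2$ values on $X\cap[w]$.

Choose one representative $x^i\in X\cap[w]$ of each value. Since $\Phi$ depends on finitely many sites, (F) allows us to take the $x^i$ mutually asymptotic. For $u\in\Delta$, equation \eqref{E:frob} gives
\[
\Phi_v(u)=\bigl(vf^qJ(u)\bigr)_0=\sum_{n\in U}c_n\bigl(vJ(u)\bigr)_{-qn}.
\]
So $\Phi(x^i)-\Phi(x^1)$ is determined by the restrictions of $J(\bar x^i-\bar x^1)$ to the sets $-qn+G_L$, for $n\in U$. All the $x^i$ agree on $-qn+W_L$. By Lemma~\ref{L:few}, translated by $-qn$, each of these $|U|$ restrictions takes at most $\exp(C_1L^{D-2})$ values as $i$ varies. The claim follows from the choice of $L$.

\emph{Parseval's identity.} Let $\nu$ be a probability measure on $X$. If $\nu[w]>0$, let $\nu_w$ be its conditioning on $[w]$. The law of $\Phi$ under $\nu_w$ is carried by at most half of the dual space $\mathcal V^*$. Hence
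\[
\sum_{v\in\mathcal V}|\inn{\chi_v,\bar\nu_w}|^2=|\mathcal V|\sum_{\phi\in\mathcal V^*}\nu_w(\Phi=\phi)^2\ \ge\ 2.
\]
The term $v=0$ equals $1$, and every term is at most $1$. So $\sum_{v\ne0}|\inn{\chi_v,\bar\nu_w}|\ge1$. Multiplying by $\nu[w]$ and summing over $w$ gives $\sum_{v\ne0}\|\chi_v\|_{\nu,W}\ge1$. The proposition follows, with $\eta=1/|\mathcal V|$.
\end{proof}

\section{Sharpness of the Exponent}\label{S:sharp}

In this section, $\B=\A$ and $\varphi$ is the identity.

\begin{lemma}\label{L:tiles}
Every submodule $\Delta'\subset\Fin$ is the module $\Delta$ of a strongly irreducible SFT $X\subset\A^\M$ which is the support of a stationary MRF.
\end{lemma}

\begin{proof}
Since $\Lambda$ is Noetherian, $\Delta'$ has finitely many nonzero generators $\tau_i$. We may assume that none is a translate of another. Choose $b\ge1$ so that all are supported in $Q_b$. Call $t^m\tau_i$ a \textbf{tile anchored at $m$}. Let $X$ consist of all sums, finite or infinite, of tiles whose anchors are more than $4b$ apart.

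Join two sites in the support of $x\in X$ if their distance is at most $2b$. The connected components are the supports of the tiles of $x$, so these tiles are uniquely determined. Moreover, $t^m\tau_i$ occurs in $x$ if and only if $x=t^m\tau_i$ on $m+Q_{3b}$. It follows that $X$ is an SFT. It also follows that asymptotic elements of $X$ have the same tiles, with finitely many exceptions, so $\Delta\subset\Delta'$. Since $0$ and all the $\tau_i$ lie in $X$, we have $\Delta=\Delta'$.

Given $x,y\in X$ and a set $V$, keep the tiles of $x$ which meet $V$ and the tiles of $y$ which meet the complement of $V^{6b}$. Their sum lies in $X$, equals $x$ on $V$, and equals $y$ off $V^{6b}$. So $X$ is strongly irreducible.

Finally, let $\mu$ be a measure of maximal entropy on $X$. By the Lanford--Ruelle theorem \cite[Chapter 4]{Ruelle}, its conditional law on any finite set is uniform over the patterns compatible with the outside. So $\mu$ is an MRF, and its support is $X$ by Lemma~\ref{L:unif}.
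\end{proof}

\begin{thm}\label{T:sharp}
For every nontrivial $\A$ and every $0\le d\le D-2$, there is a strongly irreducible SFT $X\subset\A^{\Z^D}$, whose conservation laws have dimension $d$, and a stationary MRF $\mu$ with support $X$, such that
\[
\delta_\mu(R)\ge\exp\bigl(-CR^{(D-1-d)/D}\bigr)\qquad\mbox{for some $C$ and all }R\ge1.
\]
\end{thm}

\begin{proof}
Apply the construction of Lemma~\ref{L:tiles}, with $b=1$, to the generators
\[
\tau_{T,a}=\prod_{i\in T}(1-t_i)\,e_a\qquad\bigl(T\subset\{1,\dots,D\},\ |T|=d+1,\ a\in\A\setminus\{0\}\bigr).
\]
A prime ideal contains $\Ann(\Fin/\Delta)$ exactly when it contains a prime divisor of $|\A|$ and at least $D-d$ of the elements $1-t_i$. So the dimension is $d$.

Let $\theta\in\widehat\A$ be nontrivial, and let $\chi(x)=\prod_{m\in Q_L}\theta(x_m)$. Write $\iota$ for the indicator function of $[-L,L]$. Then $\chi(t^m\tau_{T,a})=\theta(a)^j$, where
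\[
j=\prod_{i\in T}\bigl(\iota(m_i)-\iota(m_i+1)\bigr)\prod_{i\notin T}\iota(m_i).
\]
This vanishes except at $O(L^{D-1-d})$ anchors $m$. So on $X$, the value $\chi(x)$ is determined by the pattern on the $3$-neighbourhood $W$ of these anchors. Lemma~\ref{L:fourier} gives $\delta_\mu(|Q_L|-|W|)\ge|\A|^{-|W|}$. Take $L$ of order $R^{1/D}$.
\end{proof}

\section{Sofic Shifts}\label{S:sofic}

Every sofic shift in $\A^\M$ is the image of an SFT $X\subset\B^\M$ under a sitewise map $\varphi$. We now return to this setting, with $d$ computed from the pair $(X,\varphi)$ as in \S\ref{S:laws}.

A particular measure may have a harmonically mixing image although $d\ge D-1$. For instance, let $D=1$, let $X$ consist of the sequences $(y_n,y_{n+1})_{n\in\Z}$ with $y\in(\Z/2)^\Z$, and let $\varphi$ add the two components. Parity is conserved, yet the uniform measure is sent to $\Haar$. The thresholds of Theorem~\ref{T:main} are still exact if we consider all MRFs on $X$ together.

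\begin{thm}\label{T:sofic}
Let $X\subset\B^\M$ satisfy \textup{(F)}, and let $\mathfrak M$ be the set of MRFs uniformly supported on $X$. Assume $\mathfrak M\ne\emptyset$.
\begin{enumerate}
\item $\bar\mu$ is EHM for every $\mu\in\mathfrak M$ if and only if $d=-1$.
\item $\bar\mu$ is HM for every $\mu\in\mathfrak M$ if and only if $d\le D-2$. In that case each $\bar\mu$ satisfies $\delta_{\bar\mu}(R)\le\exp(-\lambda R^{(D-1-d)/D})$ for some $\lambda>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency follows from Lemma~\ref{L:flat} and Proposition~\ref{P:upper}.

For necessity, we use a sequence of triples $(R_j,W_j,\eta_j)$ with this property: for every translate $W$ of $W_j$ and every probability measure $\nu$ on $X$, some $\chi$ has rank at least $R_j$ and $\|\chi\|_{\nu,W}\ge\eta_j$. If $d\ge0$, Proposition~\ref{P:box} supplies $(|Q_j|/2,\partial Q_j,1)$. If $d\ge D-1$, Proposition~\ref{P:windows} supplies triples with $R_j=j$, $|W_j|\le K_0$ and $\eta_j=\eta$. Put $\beta_j=\eta_j(4|\B|)^{-|W_j|}$. In both cases it suffices to find $\mu\in\mathfrak M$ with $\delta_{\bar\mu}(R_j)\ge\beta_j/2$ for all $j$. We do this by adding a bounded external field to an element of $\mathfrak M$.

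The measures on $X$ with the same finite-set conditional laws as a fixed element of $\mathfrak M$ form a compact convex set. Let $\mu_0$ be an extreme point. It is tail-trivial \cite[Theorem 7.7]{Georgii}.

Suppose that a tail-trivial $\mu_{j-1}$ and characters $\chi_1,\dots,\chi_{j-1}$ have been chosen. Let $W$ be a translate of $W_j$, disjoint from $Q_j$ and from the translates used earlier. There are $\chi_j$ of rank at least $R_j$ and $w\in\B^W$ such that
\[
\Bigl|\int_{[w]}\chi_j(\bar x)\,d\mu_{j-1}\Bigr|\ge\eta_j|\B|^{-|W|}.
\]
For $V\subset W$, let $\theta_V(x)=\prod_{n\in V}(1+\mathbf 1_{\{x_n=w_n\}})$. Then $1\le\theta_V\le2^{|W|}$, and
\[
\mathbf 1_{[w]}=\sum_{V\subset W}(-1)^{|W\setminus V|}\theta_V.
\]
So for some $V$, the probability measure $\mu_j$ proportional to $\theta_V\mu_{j-1}$ satisfies $|\inn{\chi_j,\bar\mu_j}|\ge\beta_j$. It is again tail-trivial.

By tail-triviality of $\mu_{j-1}$, the conditional expectation of $\chi_i(\bar x)$ given $x_{\M\setminus Q_n}$ converges in $L^1$ to its mean as $n\to\infty$. Hence, by placing $W$ far enough away, we can ensure that
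\[
|\inn{\chi_i,\bar\mu_j}-\inn{\chi_i,\bar\mu_{j-1}}|\le2^{-j}\beta_i\qquad\mbox{for all }i<j,
\]
whichever $w$ and $V$ are selected.

Let $\mu$ be a weak* limit point of $(\mu_j)$. Then $|\inn{\chi_i,\bar\mu}|\ge\beta_i/2$ for all $i\ge1$. On a fixed finite set, the conditional laws of $\mu_j$ are independent of $j$ for large $j$. They are those of $\mu_0$, reweighted by one-site factors with values in $\{1,2\}$. These laws pass to the limit, so $\mu$ is an MRF, and $\mu\in\mathfrak M$ by Lemma~\ref{L:unif}.
\end{proof}

The three-state cover of the even shift used in \cite[\S2]{PY3} conserves the parity of the number of $1$'s. So it has $d=0=D-1$, in agreement with the failure of harmonic mixing found there.

\section{Conclusion}

For MRFs whose support has uniform filling, harmonic mixing and its exponential form depend only on the support, through one integer $d$. Two things are left open.

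First, when $1\le d\le D-2$, we have the best decay exponent valid for all supports of dimension $d$, but not the exponent of each individual field. How does that exponent depend on $\Delta$, and can it also depend on the interaction?

Second, without uniform filling we have only the sufficient condition of Proposition~\ref{P:upper} and the obstruction of Proposition~\ref{P:box}. Example~\ref{E:periodic} shows that $d$ alone no longer decides the matter. Is there a criterion for models with frozen configurations, such as square ice or close-packed dimers?

{\small
\begin{thebibliography}{99}

\bibitem{CHMMP} N. Chandgotia, G. Han, B. Marcus, T. Meyerovitch and R. Pavlov. One-dimensional Markov random fields, Markov chains and topological Markov fields. \emph{Proc. Amer. Math. Soc.} 142 (2014), 227--242.

\bibitem{CM} N. Chandgotia and T. Meyerovitch. Markov random fields, Markov cocycles and the 3-colored chessboard. \emph{Israel J. Math.} 215 (2016), 909--964.

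\bibitem{FMMN} P. Ferrari, A. Maass, S. Mart\'inez and P. Ney. Ces\`aro mean distribution of group automata starting from measures with summable decay. \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1657--1670.

\bibitem{FK} A. Freymond and A. Kapustin. Quantum many-body cat maps and the Second Law of Thermodynamics. arXiv:2612.18063.

\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 1988.

\bibitem{Haah} J. Haah. Commuting Pauli Hamiltonians as maps between free modules. \emph{Comm. Math. Phys.} 324 (2013), 351--399.

\bibitem{HST} B. Hellouin de Menibus, V. Salo and G. Theyssier. Characterizing asymptotic randomization in abelian cellular automata. \emph{Ergodic Theory Dynam. Systems} 40 (2020), 923--952.

\bibitem{Led} F. Ledrappier. Un champ markovien peut \^etre d'entropie nulle et m\'elangeant. \emph{C. R. Acad. Sci. Paris S\'er. A} 287 (1978), 561--563.

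\bibitem{Lind} D. Lind. Applications of ergodic theory and sofic systems to cellular automata. \emph{Physica D} 10 (1984), 36--44.

\bibitem{LW} L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{Miy} M. Miyamoto. An equilibrium state for a one-dimensional life game. \emph{J. Math. Kyoto Univ.} 19 (1979), 525--540.

\bibitem{PY1} M. Pivato and R. Yassawi. Limit measures for affine cellular automata. \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1269--1287.

\bibitem{PY2} M. Pivato and R. Yassawi. Limit measures for affine cellular automata II. \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1961--1980. arXiv:math/0108083.

\bibitem{PY3} M. Pivato and R. Yassawi. Asymptotic randomization of sofic shifts by linear cellular automata. \emph{Ergodic Theory Dynam. Systems} 26 (2006), 1177--1201.

\bibitem{RS} E. A. Robinson, Jr. and A. A. \c{S}ahin. Modeling ergodic, measure preserving actions on $\Z^d$ shifts of finite type. \emph{Monatsh. Math.} 132 (2001), 237--253.

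\bibitem{Ruelle} D. Ruelle. \emph{Thermodynamic Formalism}, 2nd edition. Cambridge University Press, 2004.

\bibitem{SS} M. Sablik and J. P. Sep\'ulveda. Ces\`aro averages along polynomial times. arXiv:2612.02718.

\bibitem{Schmidt} K. Schmidt. \emph{Dynamical Systems of Algebraic Origin}. Birkh\"auser, 1995.

\end{thebibliography}
}

\end{document}
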